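\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\hh}{[[\hbar]]}
\DeclareMathOperator{\DQ}{DQ}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Deformation quantization without admissibility]{Deformation quantization of coisotropic A-branes without admissibility}
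\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leung--Yau--Ye classified the deformation quantizations of a transverse holomorphic symplectic manifold $(M,\Omega)$, assuming that $H^i(M,\C)\to H^i(M,\cO)$ is surjective for $i=1,2$. We give a classification with neither assumption. The period map is then no longer injective, and we construct a secondary class which compares quantizations of equal period. On a closed oriented five-manifold, either assumption alone implies that a quantization is determined by invariants in ordinary cohomology.

We also show that existence can fail in the lowest transverse dimension. Starting from an elliptic modular surface, we construct a closed coisotropic A-brane of transverse complex dimension two, with zero B-field, whose quantization is obstructed by its cohomology ring.
\end{abstract}

\maketitle

\section{Introduction}

The support of a coisotropic A-brane carries a transverse holomorphic symplectic form \cite{KO}, and the brane quantization proposal \cite{GW} suggests that the endomorphisms of the brane quantize this form. Leung--Yau--Ye \cite{LYY} developed the corresponding theory of deformation quantization by sheaves of algebras. Their classification, like its predecessors for complex manifolds \cite{NT} and algebraic varieties \cite{BK}, requires a cohomological condition called admissibility.

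For foliations this condition is restrictive. It fails for the brane over the Hopf fibration considered in \cite{ACMV}, as observed in \cite[Subsection 5.5]{LYY}, and it fails for circle bundles over projective K3 surfaces. The purpose of this paper is to classify quantizations without it.

\subsection{The main results}
\quad\par
Let $(M,\Omega)$ be a connected transverse holomorphic symplectic manifold of transverse complex dimension $2n\ge2$. Put $A=\ker\Omega\subset T_\C M$ and $B=T_\C M/A$, and let $\cO$ be the sheaf of functions killed by $A$. Let $F_k\subset\Omega^*(M,\C)$ be the $k$th power of the differential ideal generated by $B^*$. There is an exact sequence
\[
H^1(F_1)\to H^1(M,\C)\xrightarrow{\ r_1\ }H^1(M,\cO)\to H^2(F_1)\xrightarrow{\ \iota\ }H^2(M,\C)\xrightarrow{\ r_2\ }H^2(M,\cO),
\]
and $(M,\Omega)$ is \emph{admissible} if $r_1$ and $r_2$ are surjective. Write $\DQ(M,\Omega)$ for the set of equivalence classes of deformation quantizations, and
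\[
\per:\DQ(M,\Omega)\to-[\Omega]+\hbar H^2(M,\C)\hh
\]
for the period map. By \cite[Theorem 1.2]{LYY}, a quantization exists when $r_2$ is surjective. In the admissible case, $\per$ is injective and $\DQ(M,\Omega)\cong\hbar H^2(F_1)\hh$. Our first result contains these statements and has no hypothesis.

\begin{theorem}\label{A}
Let $(M,\Omega)$ be as above, and let $N$ be a complement of $\ker r_2$ in $H^2(M,\C)$. There are recursively defined maps
\begin{gather*}
\kappa:\hbar H^2(F_1)\hh\to\hbar^2(\coker r_2)\hh,\\
\hbar H^1(F_1)\hh\times\kappa^{-1}(0)\to\kappa^{-1}(0),\qquad(v,x)\mapsto v\cdot x,
\end{gather*}
and quantizations $\cA_x$, for $x\in\kappa^{-1}(0)$, with the following properties.
\begin{enumerate}
\item \textbf{Existence.} Every quantization is equivalent to some $\cA_x$. Thus a quantization exists if and only if $\kappa$ has a zero.
\item \textbf{Classification.} $\cA_x$ and $\cA_{x'}$ are equivalent if and only if $x'=v\cdot x$ for some $v$. If $M$ is closed, then $v\cdot x$ is an action of the additive group, and
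\[
\DQ(M,\Omega)\cong\kappa^{-1}(0)\big/\hbar(\ker r_1)\hh.
\]
\item \textbf{Periods.} We have $\per(\cA_x)\in-[\Omega]+\iota(x)+\hbar^2N\hh$ and $v\cdot x-x\in\hbar^2(\ker\iota)\hh$.
\end{enumerate}
\end{theorem}

The two halves of admissibility therefore have separate roles. The cokernel of $r_2$ contains the equations, and identifications occur only along $\ker\iota\cong\coker r_1$. The leading term of $\kappa$ is computed in Proposition \ref{first}.

When $r_1$ is not surjective, inequivalent quantizations can have the same period. To tell them apart we introduce a secondary class. Consider the maps
\[
\ell_i:H^i(M,\cO)\to H^{2n+i}(M,\C),\qquad[\alpha]\mapsto[\Omega^n\wedge\alpha].
\]
For $\theta\in H^2(M,\C)\hh$, let $P(\theta)$ and $P'(\theta)$ be the components of degrees $2n+2$ and $2n$ of
\[
e^\theta\cdot\left[{\det}^{1/2}\left(\frac{\hbar R/2}{\sinh(\hbar R/2)}\right)\right],
\]
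where $R$ is the curvature of a connection on $B$.

\begin{theorem}\label{B}
Two quantizations $\cA,\cA'$ with the same period $\theta$ have a secondary class
\[
\Delta(\cA,\cA')\in H^{2n+1}(M,\C)\hh\big/P'(\theta)\cdot\hbar H^1(M,\C)\hh,
\]
which depends only on their equivalence classes. If $\ell_1$ is injective, then $\cA$ and $\cA'$ are equivalent if and only if $\Delta(\cA,\cA')=0$.
\end{theorem}

\subsection{Consequences for coisotropic A-branes}
\quad\par
A non-Lagrangian coisotropic A-brane in a symplectic six-manifold has dimension five. In this dimension, duality makes either half of admissibility sufficient.

\begin{theorem}\label{C}
Suppose that $M$ is closed, oriented and five-dimensional.
\begin{enumerate}
\item If $r_2$ is surjective, then quantizations exist. Two of them are equivalent if and only if their periods agree and their secondary class vanishes.
\item If $r_1$ is surjective, then $\per$ is a bijection from $\DQ(M,\Omega)$ onto
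\[
\left\{\theta\in-[\Omega]+\hbar H^2(M,\C)\hh\ :\ \theta^2=\tfrac{\pi^2}{3}\hbar^2c_2(B)\right\}.
\]
\end{enumerate}
\end{theorem}

Each part applies to non-admissible manifolds; see Examples II and III. Our last result shows that the equation $\kappa=0$ is a real constraint, even for closed branes of the lowest transverse dimension.

\begin{theorem}\label{D}
\leavevmode
\begin{enumerate}
\item For every $n\ge1$ there is a closed coisotropic A-brane with zero B-field, of transverse complex dimension $2n$, which has no deformation quantization.
\item There is a closed five-dimensional transverse holomorphic symplectic manifold with $\kappa(0)\ne0$.
\end{enumerate}
\end{theorem}

The case $n=1$ has no counterpart among complex manifolds. Indeed, $r_2$ is surjective for every connected complex surface: the Fr\"olicher spectral sequence degenerates in the compact case, and $H^2(M,\cO)=0$ otherwise. For the same reason, the dimension in (2) is the least possible. We do not know whether every closed five-dimensional brane has a quantization.

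\subsection{Relation to existing work}
\quad\par
The closest results are the admissible classifications in \cite{LYY,NT,BK}, which rest on Fedosov's construction \cite{Fed}. From \cite{LYY} we use the correspondence between quantizations and Fedosov connections, but not the existence and classification theorems. Quantizations by algebroid stacks are classified without admissibility in \cite{Pol,BR}. That is a different problem, since one algebroid may come from several sheaves of algebras or from none. Obstructions to quantizing a bundle over a given quantization are studied in \cite{BH}.

Theorem \ref{A} applies Kuranishi's slice method, in the algebraic form of \cite{GM}, to a curved equation in which the curvature form is one of the unknowns. That Rozansky--Witten classes enter the obstruction was noted in \cite{NT,BK}.

The secondary class is a transgression in the manner of Chern--Simons \cite{CS}. It comes from the local Riemann--Roch theorem of Feigin--Tsygan \cite{FT}, in the form proved by Feigin--Felder--Shoikhet \cite{FFS}. The underlying relation $P(\theta)=0$ is a foliated case of a known type of consequence of the algebraic index theorem \cite{BNT}; see \cite{Bar}, and the vanishing theorem of Baranovsky--Ginzburg used in \cite{MSY}. What we need is a primitive for this relation with no poles in $\hbar$. Its use in detecting obstructions follows the idea of Bloch's semiregularity theorem \cite{Bl}.

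\subsection{Organization of this paper and notations}
\quad\par
Section \ref{s2} reduces the problem to an equation over a fixed classical limit. Section \ref{s3} proves Theorem \ref{A}, and Section \ref{s4} proves Theorems \ref{B} and \ref{C}. Section \ref{s5} contains the examples and the proof of Theorem \ref{D}.

Deformation quantizations and their equivalences are those of \cite[Subsection 3.4]{LYY}. We use the following notation.
\begin{itemize}
\item $(\Omega_A^*,d_A)$: the complex $\Omega^*(M,\C)/F_1$, which computes $H^*(M,\cO)$.
\item $Z^2$: the space of closed complex $2$-forms on $M$.
\item $L^i$: the space $\Omega^i(M,\widehat{\Sym}\,B^*)$. Thus $L^i\hh$ consists of $i$-forms with values in the Weyl bundle.
\item $a^{(j)}$: the $\Sym^jB^*$-component of $a$. We call $a$ \emph{scalar} if $a=a^{(0)}$.
\item $\sigma:L\to\Omega_A^*$: the map $a\mapsto a^{(0)}|_A$.
\item $[a,b]$: the fibrewise graded Moyal commutator \emph{divided by $\hbar$}. It equals the fibrewise Poisson bracket $\{a,b\}$ modulo $\hbar^2$.
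\end{itemize}

\section{Fedosov connections over a fixed classical limit}\label{s2}

We first recall Fedosov quantization, and then normalize the part of a Fedosov connection which does not involve $\hbar$.

\subsection{Fedosov quantization}
\quad\par
Filter $L\hh$, and with it $L$, by giving degree $1$ to $F_1$ and to $B^*\subset\widehat{\Sym}\,B^*$, and degree $2$ to $\hbar$. Fix a torsion-free connection $\nabla$ on $B$ preserving $\Omega$. Its curvature is a quadratic element $R^\nabla\in F_3L^2$. Let $\tilde\Omega\in\Omega^1(M,B^*)$ be the form for which $\delta=[\tilde\Omega,\,\cdot\,]$ is the Koszul differential. It satisfies $\nabla\tilde\Omega=0$ and $\frac12[\tilde\Omega,\tilde\Omega]=-\Omega$. For $\gamma\in L^1\hh$ put
\[
D^\gamma=\nabla+[\gamma,\,\cdot\,],\qquad R^\gamma=R^\nabla+\nabla\gamma+\tfrac12[\gamma,\gamma],\qquad
s\bullet\gamma=\gamma-\frac{e^{\ad s}-1}{\ad s}D^\gamma s.
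\]
The last formula is the usual gauge action, defined when $s\in L^0\hh$ lies in $F_3$ or is divisible by $\hbar$. We have $R^{s\bullet\gamma}=e^{\ad s}R^\gamma$ and the Bianchi identity $D^\gamma R^\gamma=0$.

A \emph{Fedosov connection} is an operator $D^\gamma$ with $\gamma\in-\tilde\Omega+F_3(L^1\hh)$ and $R^\gamma$ scalar. The connections \emph{gauge equivalent} to it are the $D^{s\bullet\gamma}$ with $s\in F_3(L^0\hh)$.

\begin{theorem}[{\cite[Subsection 4.4]{LYY}}]\label{fedosov}
For any $(M,\Omega)$, taking flat sections gives a bijection from gauge equivalence classes of Fedosov connections to $\DQ(M,\Omega)$. The quantization defined by $D^\gamma$ has period $[R^\gamma]$.
\end{theorem}

\subsection{The classical limit}
\quad\par
In the next lemma, curvature and gauge action are computed with the Poisson bracket.

\begin{lemma}\label{classical}
There is $\gamma_0\in-\tilde\Omega+F_3L^1$ with curvature $-\Omega$. Every element of $-\tilde\Omega+F_3L^1$ with scalar curvature equals $s\bullet\gamma_0$ for a unique $s\in F_3L^0$. For $D_0=\nabla+\{\gamma_0,\,\cdot\,\}$, the map $\sigma:(L,D_0)\to(\Omega_A^*,d_A)$ is a surjective cochain map with acyclic kernel.
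\end{lemma}

\begin{proof}
Let $\gamma\in-\tilde\Omega+F_3L^1$. The operator $\nabla+\{\gamma,\,\cdot\,\}$ preserves the filtration and induces $d_A^{\rm Bott}-\delta$ on $\operatorname{Gr}_kL$, where $d_A^{\rm Bott}$ is the Bott connection. This complex is acyclic for $k\ge1$, by exactness of the Koszul complex. The curvature of $\gamma$ lies in $-\Omega+F_3L^2$, so it equals $-\Omega$ whenever it is scalar.

Suppose that the curvature lies in $-\Omega+F_kL^2$, with $k\ge3$. Its error is closed in $\operatorname{Gr}_kL$ by the Bianchi identity. Adding a suitable element of $F_kL^1$ to $\gamma$ moves the error into $F_{k+1}L^2$. Iteration gives $\gamma_0$.

If two forms of curvature $-\Omega$ differ by an element of $F_kL^1$, the difference is closed in $\operatorname{Gr}_kL$. A gauge transformation in $F_kL^0$ then moves it into $F_{k+1}L^1$. This proves transitivity. If $s$ fixes $\gamma_0$, its leading term is a cocycle of degree zero in an acyclic complex, so $s=0$. Finally, $\ker\sigma=F_1L$ is complete and has acyclic graded pieces.
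\end{proof}

Fix $\gamma_0$ from now on, and set
\[
K^0=\bigl(L^0\oplus\Omega^1(M,\C)\bigr)\big/\{(f,df):f\in C^\infty(M)\},\qquad K^1=L^1\oplus Z^2.
\]

\begin{definition}
For $m=(a,\xi)\in\hbar K^1\hh$, write $\gamma=\gamma_0+a$ and $\Theta=-\Omega+\xi$. We call $m$, or the pair $(\gamma,\Theta)$, a \emph{solution} if
\[
\mathcal E(m):=R^\gamma-\Theta=0.
\]
\end{definition}

The set $G=\hbar K^0\hh$ is a group, with the Baker--Campbell--Hausdorff product on the first summand and addition on the second. It acts on $\hbar K^1\hh$ by
\[
(s,\eta)\cdot(\gamma,\Theta)=(s\bullet\gamma+\eta,\ \Theta+d\eta),
\]
and $\mathcal E((s,\eta)\cdot m)=e^{\ad s}\mathcal E(m)$.

\begin{proposition}\label{solutions}
$\DQ(M,\Omega)$ is the set of $G$-orbits of solutions. The period of a solution $(\gamma,\Theta)$ is $[\Theta]$.
\end{proposition}

\begin{proof}
An element of $\hbar L\hh$ lies in $F_3$ once its scalar part is removed. Hence a solution defines a Fedosov connection of period $[\Theta]$, and $G$ acts by gauge equivalences. By Lemma \ref{classical}, every Fedosov connection is gauge equivalent to one with $\gamma\equiv\gamma_0\pmod\hbar$, that is, to a solution.

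Suppose that $D^{\gamma'}=D^{s\bullet\gamma}$ for two solutions and some $s\in F_3(L^0\hh)$. Then $\eta=\gamma'-s\bullet\gamma$ is scalar. Its reduction modulo $\hbar$ lies in $F_3L^1$, so it vanishes. The uniqueness in Lemma \ref{classical} now gives $s\equiv0\pmod\hbar$, whence $(s,\eta)\in G$. The result follows from Theorem \ref{fedosov}.
\end{proof}

\section{Main results: existence and classification}\label{s3}

In this section we compute the cohomology of the linearized equation and deduce Theorem \ref{A}.

\subsection{The deformation complex}
\quad\par
Put $K^i=L^i$ for $i\ge2$. Define a differential $\partial$ on $K$ by
\[
\partial(s,\eta)=(\eta-D_0s,\ d\eta),\qquad\partial(a,\xi)=D_0a-\xi,\qquad\partial=D_0\ \text{ on }K^{\ge2}.
\]

\begin{lemma}\label{cohomology}
We have $H^0(K)\cong H^1(F_1)$, $H^1(K)\cong H^2(F_1)$ and $H^2(K)\cong\coker r_2$. The second isomorphism sends $[(a,\xi)]$ to $[\xi-da^{(0)}]$.
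\end{lemma}

\begin{proof}
By Lemma \ref{classical} we may divide $K$ by the acyclic subcomplex $F_1L$. The quotient is
\[
\Omega^1(M,\C)\to\Omega_A^1\oplus Z^2\to\Omega_A^2\to\Omega_A^3\to\cdots,
\]
with first maps $\eta\mapsto(\eta|_A,d\eta)$ and $(\alpha,\xi)\mapsto d_A\alpha-\xi|_A$. The assertions in degrees $0$ and $2$ follow at once. In degree $1$, every cocycle is cohomologous to some $(0,\xi)$ with $\xi\in F_1$. Such a pair is exact precisely when $\xi\in dF_1$.
\end{proof}

The equation and the group action have the form
\[
\mathcal E(m)=\partial m+Q(m),\qquad g\cdot m=m+\partial g+Q'(g,m),
\]
where
\begin{equation}\label{Q}
Q(a,\xi)=(R^{\gamma_0}+\Omega)+\bigl([\gamma_0,a]-\{\gamma_0,a\}\bigr)+\tfrac12[a,a].
\end{equation}
Both $Q$ and $Q'$ are divisible by $\hbar^2$. They are also $\hbar$-adic contractions: changing an argument by $O(\hbar^k)$ changes the value by $O(\hbar^{k+1})$. Since $D^\gamma\mathcal E(m)=0$,
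\begin{equation}\label{bianchi}
\text{the lowest nonzero coefficient of $\mathcal E(m)$ is $D_0$-closed.}
\end{equation}

\subsection{Classification theorem}
\quad\par
Choose linear decompositions $K^i=\partial C^{i-1}\oplus\mathsf H^i\oplus C^i$, in which the first two summands make up the cocycles. We identify $\mathsf H^i$ with $H^i(K)$. Let $p$ be the projection onto $\mathsf H^i$. Let $h:K^i\to C^{i-1}$ invert $\partial$ on the first summand and vanish on the other two.

We take $C^1=C'\oplus\tilde N$, where $C'$ is a complement of $\ker D_0$ in $L^1$ and $\tilde N\subset Z^2$ maps isomorphically onto $N$. This choice is allowed, because $\partial$ maps $C'\oplus\tilde N$ isomorphically onto $D_0L^1+Z^2$ by Lemma \ref{classical}.

For $x\in\hbar\mathsf H^1\hh$, define $m(x)$ and $\kappa(x)$ by
\begin{equation}\label{kuranishi}
m(x)=x-hQ(m(x)),\qquad\kappa(x)=pQ(m(x)).
\end{equation}
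The first equation has a unique solution in $\hbar K^1\hh$, found by iteration.

\begin{proof}[Proof of Theorem \ref{A}]
Call $\hbar(\mathsf H^1\oplus C^1)\hh$ the \emph{slice}.

\textbf{Step 1:} The solutions in the slice are the $m(x)$ with $\kappa(x)=0$.

For $m=x+c$ in the slice, $h\mathcal E(m)=c+hQ(m)$ and $p\mathcal E(m)=pQ(m)$. Both vanish exactly when $m=m(x)$ and $\kappa(x)=0$. In that case $\mathcal E(m)\in C^2\hh$. Since $C^2$ contains no nonzero cocycle, \eqref{bianchi} forces $\mathcal E(m)=0$. We let $\cA_x$ be the quantization defined by $m(x)$.

\textbf{Step 2:} Let $m$ be a solution and $v\in\hbar\mathsf H^0\hh$. There is a unique $c\in\hbar C^0\hh$ such that $(v+c)\cdot m$ lies in the slice.

Indeed, the condition $h((v+c)\cdot m)=0$ reads $c=-hm-hQ'(v+c,m)$, and the right side is a contraction in $c$. Taking $v=0$ proves (1).

For $m=m(x)$, define $v\cdot x$ by $(v+c)\cdot m(x)=m(v\cdot x)$. Every element of $G$ is the sum of an element of $\hbar\mathsf H^0\hh$ and an element of $\hbar C^0\hh$. Hence the $m(v\cdot x)$ are all the points at which the orbit of $m(x)$ meets the slice. By Proposition \ref{solutions}, this proves the first assertion of (2).

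\textbf{Step 3:} Suppose that $M$ is closed.

By the maximum principle $\cO(M)=\C$, so $H^1(F_1)=\ker r_1$. The map
\[
K^0\to\Omega^1(M,\C)/dC^\infty(M),\qquad(s,\eta)\mapsto[\eta],
\]
is therefore injective on $\mathsf H^0$. Compose it with a linear map back to $\mathsf H^0$ to obtain a retraction $K^0\to\mathsf H^0$, and choose its kernel as $C^0$. This retraction induces a group homomorphism from $G$ onto the additive group $\hbar\mathsf H^0\hh$, with kernel $G'=\hbar C^0\hh$. By Step 2, $\kappa^{-1}(0)$ is the set of $G'$-orbits of solutions, and $v\cdot x$ is the induced action of $G/G'$. This completes (2).

\textbf{Step 4:} We compute the periods.

We have $m(x)-x\in\hbar^2(C'\oplus\tilde N)\hh$, which gives the formula for $\per(\cA_x)$. The quantizations $\cA_x$ and $\cA_{v\cdot x}$ have the same period, and $N\cap\operatorname{im}\iota=0$. Hence $\iota(v\cdot x)=\iota(x)$. Finally, $v\cdot x-x=pQ'(v+c,m(x))$ is divisible by $\hbar^2$. This proves (3).
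\end{proof}

\begin{corollary}\label{free}
Suppose that $r_2$ is surjective. If $r_1$ is surjective, or if $H^1(F_1)=0$, then $x\mapsto\cA_x$ is a bijection $\hbar H^2(F_1)\hh\to\DQ(M,\Omega)$. In particular, this holds if $M$ is closed and $b_1(M)=0$.
\end{corollary}

\begin{proof}
Here $\kappa=0$. In the first case $\ker\iota=0$, and in the second $v=0$. In both, $v\cdot x=x$.
\end{proof}

\section{The secondary class}\label{s4}

Subsection \ref{s41} extracts a Lie algebra cochain from the local Riemann--Roch theorem, and Subsection \ref{s42} turns it into a differential form. The remaining subsections apply this form to the fibres and the image of the period map.

\subsection{A cochain on the Weyl algebra}\label{s41}
\quad\par
Let $\mathfrak a_n$ be the polynomial Weyl algebra in $2n$ variables over $\C[\hbar^{\pm1}]$, with the bracket $[\,\cdot\,,\cdot\,]$. Let $\mathfrak h$ be the subalgebra spanned by the constants and the quadratic polynomials, and identify the latter with $\mathfrak{sp}_{2n}$. The projection $\pr:\mathfrak a_n\to\mathfrak h$ is $\mathfrak h$-equivariant. The Chern--Weil cocycle $\chi(I)$ of an invariant polynomial $I$ on $\mathfrak h$ is obtained by evaluating $I$ on the $2$-cochain
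\[
(a,b)\mapsto[\pr a,\pr b]-\pr[a,b].
\]
The same construction applies to $\mathfrak{gl}_r\oplus\mathfrak{sp}_{2n}\subset\mathfrak{gl}_r(\mathfrak a_n)$. Put $\hat A(X)=\det^{1/2}\bigl(\frac{X/2}{\sinh(X/2)}\bigr)$.

\begin{theorem}[{\cite[Theorem 5.1 and Subsections 2.3, 3.2]{FFS}}]\label{ffs}
Let $r$ be large, and let $I_k$ be the component of degree $k$ of the function $(Y,X)\mapsto\tr(e^Y)\hat A(\hbar X)$ on $\mathfrak{gl}_r\oplus\mathfrak{sp}_{2k}$. Up to a unit, $\chi(I_k)$ is cohomologous to the Feigin--Felder--Shoikhet cocycle $\operatorname{ev}_1\Theta^r_{2k}$ in the relative complex of $(\mathfrak{gl}_r(\mathfrak a_k),\mathfrak{gl}_r\oplus\mathfrak{sp}_{2k})$. This cocycle factors through the operator
\[
a_1\otimes\dots\otimes a_{2k}\mapsto\sum_{\rho\in S_{2k}}\operatorname{sign}(\rho)\,\partial_{\rho(1)}a_1\otimes\dots\otimes\partial_{\rho(2k)}a_{2k}.
\]
\end{theorem}

Let $P(c,X)$ be the component of degree $n+1$ of $e^c\hat A(\hbar X)$ on $\mathfrak h$. It is even in $X$, and
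\begin{equation}\label{P}
P(c,X)=\frac{c^{n+1}}{(n+1)!}-\frac{\hbar^2}{48}\frac{c^{n-1}}{(n-1)!}\tr X^2+O(\hbar^4).
\end{equation}
Put $P'=\partial P/\partial c$. For $\theta=[\Theta]$, the forms $P(\Theta,R^\nabla)$ and $P'(\Theta,R^\nabla)$ represent the classes $P(\theta)$ and $P'(\theta)$ of the introduction.

\begin{lemma}\label{primitive}
The cocycle $\chi(P)$ has a primitive $b\in C^{2n+1}(\mathfrak a_n,\mathfrak h)$ whose value on monomials of degrees $d_1,\dots,d_{2n+1}$ is a complex multiple of $\hbar^{(\sum d_i-2n)/2}$. This value vanishes unless the exponent is an integer at least $2$. The exponent $2$ occurs only when $2n$ of the monomials are linear.
\end{lemma}

\begin{proof}
Apply Theorem \ref{ffs} with $k=n+1$, and restrict to $\mathfrak a_n\subset\mathfrak a_{n+1}$, embedded as scalar matrices. Every term of the displayed operator differentiates in a variable absent from $\mathfrak a_n$. So the Feigin--Felder--Shoikhet cocycle restricts to zero, while $\chi(I_{n+1})$ restricts to $r\chi(P)$. Hence $\chi(P)$ has a relative primitive.

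Give the variables weight $1$ and $\hbar$ weight $2$. The bracket, and hence the Lie algebra differential, lowers weight by $2$. The cocycle $\chi(P)$ lowers weight by $2n+2$. We may therefore keep only the component of the primitive which lowers weight by $2n$. This gives the stated exponent. A relative cochain vanishes if some $d_i$ is $0$ or $2$, and the last two assertions follow.
\end{proof}

In particular, $b$ extends to formal power series in the variables and $\hbar$, and it takes values in $\hbar^2\C\hh$. Each coefficient of a value depends on only finitely many coefficients of the arguments.

\subsection{Transgression}\label{s42}
\quad\par
Let $\gamma\in L^1\hh$ and put $\gamma^\perp=\gamma-\pr\gamma$. As $b$ is invariant, $b(\gamma,\dots,\gamma)$ is a global form on $M$. In a local symplectic frame write $\nabla=d+[\Gamma,\,\cdot\,]$ with $\Gamma$ quadratic. Then $\omega=\Gamma+\gamma$ satisfies $d\omega=-\frac12[\omega,\omega]+R^\gamma$, and $b$ does not distinguish $\omega$ from $\gamma$. After multiplying $b$ by a nonzero numerical constant, Lemma \ref{primitive} thus gives
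\begin{equation}\label{db}
d\,b(\gamma,\dots,\gamma)=P\bigl(\tfrac12\pr[\gamma^\perp,\gamma^\perp]\bigr)+(2n+1)\,b(R^\gamma,\gamma,\dots,\gamma).
\end{equation}

For $\Theta\in Z^2\hh$, put $\Theta(t)=\Theta-t\,d\gamma^{(0)}$, and let $R(t)$ be the curvature of $\nabla+t\gamma^{(2)}$. Define
\[
T(\gamma,\Theta)=b(\gamma,\dots,\gamma)+\int_0^1DP_{(\Theta(t),R(t))}\bigl(\gamma^{(0)},-\gamma^{(2)}\bigr)\,dt\ \in\Omega^{2n+1}(M,\C)\hh,
\]
where $DP$ is the derivative of $P$. Write $\nu=(-\Omega)^n/n!$.

\begin{lemma}\label{T}
Let $\gamma\equiv\gamma_0$ and $\Theta\equiv-\Omega$ modulo $\hbar$, and let $k\ge1$.
\begin{enumerate}
\item If $R^\gamma=\Theta$, then $dT(\gamma,\Theta)=P(\Theta,R^\nabla)$.
\item If $R^\gamma=\Theta+\hbar^ko$, then $dT(\gamma,\Theta)\equiv P(\Theta,R^\nabla)+\hbar^k\nu\wedge o^{(0)}\pmod{\hbar^{k+1}}$.
\item For $a\in L^1\hh$, we have $T(\gamma+\hbar^ka,\Theta)\equiv T(\gamma,\Theta)+\hbar^k\nu\wedge a^{(0)}\pmod{\hbar^{k+1}}$.
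\item If $R^\gamma=\Theta$ and $(s,\eta)\in G$, then modulo exact forms
\[
T(s\bullet\gamma+\eta,\Theta+d\eta)-T(\gamma,\Theta)\equiv\int_0^1\eta\wedge P'(\Theta+t\,d\eta,R^\nabla)\,dt.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mathcal E=R^\gamma-\Theta$. Applying $\pr$ to the definition of $R^\gamma$ gives
\[
\tfrac12\pr[\gamma^\perp,\gamma^\perp]=\bigl(\Theta(1)+\mathcal E^{(0)},\ -R(1)+\mathcal E^{(2)}\bigr).
\]
The integral in $T$ is the usual transgression form, with differential $P(\Theta,R^\nabla)-P(\Theta(1),R(1))$. Using \eqref{db} and the evenness of $P$ in $X$, we obtain
\begin{multline*}
dT=P(\Theta,R^\nabla)+P\bigl(\Theta(1)+\mathcal E^{(0)},R(1)-\mathcal E^{(2)}\bigr)-P\bigl(\Theta(1),R(1)\bigr)\\
+(2n+1)\,b(\mathcal E,\gamma,\dots,\gamma).
\end{multline*}
This proves (1). Both $b$ and $P-c^{n+1}/(n+1)!$ are divisible by $\hbar^2$, so they do not contribute to the differences in (2) and (3). Those assertions now follow from $\gamma^{(0)}\equiv0$ and $\Theta(t)\equiv-\Omega$ modulo $\hbar$.

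The proof of (1) is valid for any symplectic vector bundle with connection. On $M\times[0,1]$, with coordinate $t$, apply it to $(ts)\bullet\gamma+t\eta$, where the gauge action is computed on the product. This form has curvature $\Theta+t\,d\eta+dt\wedge\eta$. Integration over $t$ gives (4).
\end{proof}

\subsection{The fibres of the period map}
\quad\par
Let $\cA$ and $\cA'$ have period $\theta$. By acting with a suitable $(0,\eta)\in G$, we can represent them by solutions $(\gamma,\Theta)$ and $(\gamma',\Theta)$ with the same form $\Theta$. The difference $T(\gamma,\Theta)-T(\gamma',\Theta)$ is closed by Lemma \ref{T}(1). With $\nabla$, $\gamma_0$ and $b$ fixed as above, we define $\Delta(\cA,\cA')$ to be its class modulo $P'(\theta)\cdot\hbar H^1(M,\C)\hh$.

\begin{proof}[Proof of Theorem \ref{B}]
Any other pair of representatives is obtained by applying elements $(s,\eta)$ and $(s',\eta')$ of $G$ with $d\eta=d\eta'$. By Lemma \ref{T}(4), the class of the difference changes by $[\eta-\eta']\cdot P'(\theta)$. So $\Delta$ is well defined, and it vanishes for equivalent quantizations.

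Suppose that $\ell_1$ is injective and $\Delta(\cA,\cA')=0$. After adding a closed form in $\hbar\Omega^1(M,\C)\hh$ to $\gamma'$, we may assume that $T(\gamma,\Theta)-T(\gamma',\Theta)$ is exact. Assume inductively that
\[
\gamma\equiv\gamma'+\hbar^ka\pmod{\hbar^{k+1}},\qquad a\in L^1,\quad k\ge1.
\]
The curvatures agree, so $D_0a=0$. By Lemma \ref{T}(3) the form $\Omega^n\wedge a^{(0)}$ is exact, which says that $\ell_1[\sigma a]=0$. Hence $[\sigma a]=0$, and Lemma \ref{classical} gives $s\in L^0$ with $a=D_0s$.

Replace $\gamma$ by $(\hbar^ks)\bullet\gamma$. This preserves $\Theta$, changes $T$ by an exact form, and makes $\gamma\equiv\gamma'\pmod{\hbar^{k+1}}$. The product of these gauge transformations converges in $G$ and carries $\gamma$ to $\gamma'$.
\end{proof}

\subsection{Obstructions}
\quad\par
The same form controls the equation $\kappa=0$.

\begin{proposition}\label{image}
Every period $\theta$ satisfies $P(\theta)=0$. If $\ell_2$ is injective, then every solution of this equation in $-[\Omega]+\hbar H^2(M,\C)\hh$ is a period.
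\end{proposition}

\begin{proof}
The first assertion is Lemma \ref{T}(1). For the second, represent $\theta$ by a form $\Theta\equiv-\Omega\pmod\hbar$, and start from $\gamma=\gamma_0$. Suppose that $R^\gamma\equiv\Theta+\hbar^ko\pmod{\hbar^{k+1}}$, with $o\in L^2$ and $k\ge1$. Then $D_0o=0$ by \eqref{bianchi}, and $\ell_2[\sigma o]=0$ by Lemma \ref{T}(2). So $o=-D_0a$ for some $a\in L^1$. Replace $\gamma$ by $\gamma+\hbar^ka$ and iterate.
\end{proof}

Since $c_1(B)=0$, we have $[\tr(R^\nabla)^2]=8\pi^2c_2(B)$. For $n=1$, the equation $P(\theta)=0$ is therefore
\begin{equation}\label{quadric}
\theta^2=\tfrac{\pi^2}{3}\hbar^2c_2(B).
\end{equation}

The next statement needs no assumption on $\ell_2$. It uses the isomorphism $H^2(M,\cO)\cong H^{2n+2}(F_{2n})$ given by multiplication by $\Omega^n$.

\begin{proposition}\label{first}
For $x=\hbar x_1+\hbar^2x_2+\cdots$, we have $\kappa(x)=\hbar^2\kappa_2(x_1)+O(\hbar^3)$. Here $\kappa_2(x_1)$ is the image in $\coker r_2$ of the class $\beta$ determined by
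\[
\Omega^n\wedge\beta=\tfrac n2\,\Omega^{n-1}\wedge\bigl(x_1^2-\tfrac1{24}\tr(R^\nabla)^2\bigr)\quad\text{in }H^{2n+2}(F_{2n}).
\]
If $\kappa_2$ has a zero at which its derivative is surjective, then a quantization exists.
\end{proposition}

\begin{proof}
The coefficient of $\hbar^2$ in $\kappa(x)$ is the class in $H^2(K)$ of the coefficient of $\hbar^2$ in $\mathcal E(\hbar m_1)$, where $m_1$ is a cocycle representing $x_1$. By the $G$-equivariance of $\mathcal E$, any representative may be used. Take $m_1=(a_1,\xi_1)$ with $a_1^{(0)}=0$, so that $\xi_1\in F_1$ represents $x_1$.

We claim that the coefficient of $\hbar^2$ in $T(\gamma_0+\hbar a_1,-\Omega+\hbar\xi_1)$ lies in $F_{2n}$. The contribution of $b$ has $2n$ arguments equal to $-\tilde\Omega$, by Lemma \ref{primitive}. The contribution of the integral is a multiple of $\Omega^{n-1}\wedge\int_0^1\tr(\gamma_0^{(2)}R(t))\,dt$ at $\hbar=0$, and both factors in the trace have coefficients in $F_1$. This proves the claim. The formula follows from Lemma \ref{T}(2) with $k=2$, together with \eqref{P}.

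By \eqref{Q} and \eqref{kuranishi}, adding $\hbar^ky$ to $x$, with $k\ge2$, changes $\kappa(x)$ by $\hbar^{k+1}(D\kappa_2)_{x_1}(y)+O(\hbar^{k+2})$. Under the last hypothesis, we can thus solve $\kappa(x)=0$ order by order.
\end{proof}

\subsection{Closed five-manifolds}
\quad\par

\begin{lemma}\label{duality}
Suppose that $M$ is closed and oriented, and let $\rho=\operatorname{rank}A=\dim M-2n$. Then $\ell_i$ is injective if and only if the restriction map $r_{\rho-i}:H^{\rho-i}(M,\C)\to H^{\rho-i}(M,\cO)$ is surjective.
\end{lemma}

\begin{proof}
Since $A+\overline A=T_\C M$, no nonzero real covector vanishes on $A$. Hence $(\Omega_A^*,d_A)$ is elliptic. Up to signs, the pairing $\int_M\Omega^n\wedge\alpha\wedge\beta$ identifies this complex with its transpose. By Hodge theory, it induces a perfect pairing of the finite-dimensional spaces $H^i(M,\cO)$ and $H^{\rho-i}(M,\cO)$. For this pairing and Poincar\'e duality, $\ell_i$ is the transpose of $r_{\rho-i}$.
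\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Here $n=1$ and $\rho=3$. If $r_2$ is surjective, then $\kappa=0$ and $\ell_1$ is injective. So (1) follows from Theorems \ref{A} and \ref{B}. If $r_1$ is surjective, then $\iota$ and $\ell_2$ are injective. So (2) follows from Theorem \ref{A}(3), Proposition \ref{image} and \eqref{quadric}.
\end{proof}

\section{Non-admissible coisotropic A-branes}\label{s5}

Every transverse holomorphic symplectic manifold supports a coisotropic A-brane in some symplectic manifold with a B-field. The B-field can be taken to be zero when $[\operatorname{Re}\Omega]$ is integral \cite[Subsection 5.1]{LYY}. Examples I and II below fail admissibility in degree one, and Example III fails it in degree two. Examples IV and V prove Theorem \ref{D}.

We use the following criterion. A closed complex $2$-form $\Omega$ with $\Omega^2=0$ and $\Omega\wedge\overline\Omega$ nowhere zero is transverse holomorphic symplectic, with $n=1$. Indeed, it is locally $\alpha\wedge\beta$ with $\alpha,\beta,\bar\alpha,\bar\beta$ independent.

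\subsection{Example I: the brane over the Hopf fibration}
\quad\par
Let $Y=T^*\mathbb P^1$ and $M=Y\times_{\mathbb P^1}\mathbb S^3$, with the pulled-back Hopf connection $\vartheta$. This is the example left unclassified in \cite[Subsection 5.5]{LYY}. The averaging argument given there applies to any circle bundle with curvature of type $(1,1)$ over a holomorphic symplectic manifold $Y$, and yields
\begin{equation}\label{circle}
H^i(M,\cO)=H^{0,i}(Y)\oplus\vartheta\wedge H^{0,i-1}(Y).
\end{equation}
Here $H^{0,1}(Y)$, $H^{0,2}(Y)$, $H^1(M,\C)$ and $H^2(M,\C)$ vanish. Hence $\kappa=0$, $H^2(F_1)\cong\cO(Y)$ and $H^1(F_1)\cong\cO(Y)/\C$.

By Theorem \ref{A}, the quantizations are the $\cA_x$ for arbitrary $x=\hbar f_1+\hbar^2f_2+\cdots$ with $f_j\in\cO(Y)$. The equivalences among them are given by $v\in\hbar(\cO(Y)/\C)\hh$. The function $f_1$ is an invariant of $\cA_x$, although every period is zero.

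\subsection{Example II: circle bundles over K3 surfaces}
\quad\par
Let $Y$ be a projective K3 surface and $e$ an ample class. Let $M\to Y$ be the circle bundle with Euler class $e$, with the pulled-back form $\Omega$. Then $b_1(M)=0$, and \eqref{circle} gives $H^1(M,\cO)=\C\vartheta$ and $H^2(M,\cO)=\C\overline\Omega$. So $r_2$ is surjective and $r_1$ is not. Corollary \ref{free} and Theorem \ref{C}(1) both apply.

The secondary class is needed here. Choose $c\in\C$ with $c^2\int_Ye^2=8\pi^2$. By Proposition \ref{image} and $\int_Yc_2=24$, the surface $Y$ has quantizations with periods $-[\Omega]\pm\hbar ce$. Their pullbacks to $M$ both have period $-[\Omega]$. Their invariants $x_1\in H^2(F_1)$ are opposite nonzero multiples of $[d\vartheta]$, and $[d\vartheta]\ne0$ because $\vartheta\notin\operatorname{im}r_1$. The two pullbacks are therefore inequivalent.

\subsection{Example III: a curve times a three-torus}
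\quad\par
Let $\Sigma\subset\mathbb P^3$ be a smooth canonical curve of genus four on a quadric cone. Write the cone as $\omega_1^2+\omega_2^2+\omega_3^2=0$, with $\omega_j\in H^0(K_\Sigma)$. The curve misses the vertex, so $(\omega_1,\omega_2,\omega_3)$ is nowhere a complex multiple of a real vector. Perturb the $\omega_j$ slightly, keeping this property, so that their common zero in $\mathbb P^3$ leaves the cone. Then
\[
M=\Sigma\times\R^3/\Z^3,\qquad\Omega=\sum_j\omega_j\wedge dy_j
\]
satisfies the criterion above. Let $E$ be the cokernel of $(\omega_j):K_\Sigma^{-1}\to\cO_\Sigma^3$.

The space $H^*(M,\cO)$ is finite-dimensional, so it is the sum of its Fourier modes. The mode $k\in\Z^3$ is computed by $\Omega^{0,*}(\Sigma,\bigwedge^*E)$ with the differential $\bar\partial+2\pi\sqrt{-1}\,k\wedge$. For $k\ne0$ the section $k$ of $E$ has no zeros, so this complex is acyclic. Thus
\[
H^1(M,\cO)=H^1(\cO_\Sigma)\oplus H^0(E),\qquad H^2(M,\cO)=H^1(E)\oplus H^0(K_\Sigma).
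\]
The map $r_2$ is not surjective, since only the three-dimensional space $H^2(\R^3/\Z^3,\C)$ contributes to $H^0(K_\Sigma)$.

By Serre duality, $\C^3\to H^0(E)$ is surjective exactly when $\sum_j\omega_jH^0(K_\Sigma)=H^0(K_\Sigma^2)$. This holds by Max Noether's theorem, because the cone and the quadrics through a point outside it span all quadrics. So $r_1$ is surjective. The bundle $B$ is an extension of line bundles pulled back from $\Sigma$, so $c_2(B)=0$. By Theorem \ref{C}(2), the quantizations correspond bijectively to the series $\theta\in-[\Omega]+\hbar H^2(M,\C)\hh$ with $\theta^2=0$.

\subsection{Example IV: a closed brane with no quantization}
\quad\par
We construct a manifold $M$ containing a closed four-manifold $S$ on which $c_2(B)$ is nonzero, while all products of degree two classes of $M$ vanish. This makes \eqref{quadric} unsolvable.

Let $\Sigma^\circ=\Gamma(12)\backslash\mathbb H$, and let $\Sigma$ be its compactification by $48$ cusps. Put $q=e^{2\pi\sqrt{-1}\tau}$. The square of the Dedekind function,
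\[
f(\tau)=q^{1/12}\prod_{j\ge1}(1-q^j)^2,
\]
is a cusp form of weight one for $\Gamma(12)$ with no zeros on $\mathbb H$. It transforms under $\mathrm{SL}_2(\Z)$ by a character of finite order. Thus $\alpha=f^2d\tau$ is a holomorphic $1$-form on $\Sigma$ with no zeros on $\Sigma^\circ$.

Let $S^\circ=\cH_\R/\cH\to\Sigma^\circ$ be the universal elliptic curve, where $\cH$ is the standard local system with fibre $\Z^2$. Its complex fibre coordinate is $y_1+\tau y_2$, with $y_1,y_2\in\R/\Z$. Shioda's elliptic modular surface \cite{Sh} compactifies $S^\circ$ by a cycle of twelve rational curves over each cusp. Translations by the $12$-torsion sections extend to it, and they permute the components of each cycle transitively. We omit pullbacks from $\Sigma$ from the notation.

The form $\lambda=f\,(dy_1+\tau\,dy_2)$ is well defined on $S^\circ$. Where $f'\ne0$,
\begin{equation}\label{tilde}
d\lambda=df\wedge d(y_1+\tilde\tau y_2),\qquad\tilde\tau=\tau+\frac f{f'}=\tau+\frac6{\pi\sqrt{-1}\,E_2(\tau)},
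\end{equation}
with $E_2=1-24q-72q^2-\cdots$ the Eisenstein series of weight two. At the cusp $\infty$, both $f$ and $e^{2\pi\sqrt{-1}\tilde\tau/12}$ are holomorphic local coordinates on $\Sigma$.

Attach Shioda's singular fibre to this end of $S^\circ$ by the map $(\tau,y_1,y_2)\mapsto(\tilde\tau,y_1,y_2)$, instead of by the identity. By \eqref{tilde}, $d\lambda$ then extends across the fibre as a holomorphic symplectic form. Indeed, at a node with local equation $f=u_1u_2$, it is a unit times $df\wedge du_1/u_1=du_2\wedge du_1$. Treat the other cusps in the same way, using the action of $\mathrm{SL}_2(\Z)$, which multiplies $\lambda$ by roots of unity.

The result is a closed oriented four-manifold $S\to\Sigma$ with a closed $2$-form $\Omega_S$ extending $d\lambda$. Near the singular fibres, $S$ is a complex surface with holomorphic symplectic form $\Omega_S$, and the map to $\Sigma$ is holomorphic. The torsion translations still extend to $S$ and preserve $\Omega_S$. For any holomorphic local coordinate $z$ on $\Sigma$,
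\begin{equation}\label{divisible}
\Omega_S^2=0,\qquad dz\wedge\Omega_S=0.
\end{equation}

We next choose sections $e_1,\dots,e_k$ of $S^\circ\to\Sigma^\circ$. Let $e_1,e_2$ generate the $12$-torsion. Let $e_3,\dots,e_k$ be smooth, compactly supported sections such that the classes $[de_j]$ span $H_c^1(\Sigma^\circ,\cH_\R)$. These exist by the exact sequence of sheaves $0\to\cH\to C^\infty(\cH_\R)\to C^\infty(S^\circ)\to0$. Translation by the $e_j$ defines commuting diffeomorphisms $\phi_j$ of $S$.

\begin{lemma}\label{invariant}
A class in $H^2(S,\C)$ fixed by all $\phi_j^*$ is pulled back from $\Sigma$. Moreover, $H^1(S,\C)=H^1(\Sigma,\C)$, and $\Omega_S$ is exact.
\end{lemma}

\begin{proof}
By the Leray spectral sequence, the restriction to $S^\circ$ of an invariant class $\beta$ has a representative
\[
c\,dy_1\wedge dy_2+\mu_1\wedge dy_1+\mu_2\wedge dy_2,
\]
with $c\in\C$ and $[\mu]\in H^1(\Sigma^\circ,\cH_\C^*)$ uniquely determined. The map $\phi_j^*$ adds $\pm c[de_j]$ to $[\mu]$, where we identify $\cH$ with $\cH^*$ by the area form.

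Let $g$ be the genus of $\Sigma$, which is positive since $\alpha\ne0$. The space $H_c^1(\Sigma^\circ,\cH_\R)$ has dimension at least $2(2g-2+48)$. The kernel of its map to $H^1(\Sigma^\circ,\cH_\R)$ has dimension at most $48$, since the local invariants at each cusp have rank one. So some $[de_j]$ is nonzero in $H^1(\Sigma^\circ,\cH_\R)$, and invariance forces $c=0$.

By invariance, $\beta$ has the same integral over the zero section and over the graph of $e_j$. For $j\ge3$, the difference of these integrals is the pairing of $[\mu]$ with $[de_j]$. Poincar\'e duality gives $[\mu]=0$. Thus $\beta$ vanishes on $S^\circ$, so it is a combination of the classes of fibre components. Averaging over the torsion translations shows that it is a multiple of the fibre class.

The same averaging shows that $[\Omega_S]$ is a multiple of the fibre class. This multiple is zero, since $\Omega_S$ vanishes on the zero section. Finally, $H^1(S,\C)$ injects into $H^1(S^\circ,\C)=H^1(\Sigma^\circ,\C)$. So restriction to the zero section is injective on $H^1(S,\C)$, and it is inverse to pullback.
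\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(1)]
\textbf{Step 1:} We construct $(M,\Omega)$ with $n=1$.

We have $\phi_j^*\lambda=\lambda+e_j^*\lambda$, where $e_j^*\lambda$ has compact support in $\Sigma^\circ$. Every exact $2$-form on $\Sigma$ is the differential of a $(1,0)$-form. Hence $\phi_j^*\Omega_S=\Omega_S+d\beta_j$ for smooth $(1,0)$-forms $\beta_j$ on $\Sigma$. Let the $j$th generator of $\Z^k$ act on $S\times\R^k$ by $\phi_j$ and by $t_j\mapsto t_j+1$. Put
\[
M=\frac{S\times\R^k}{\Z^k}\times\frac{\R^2}{\Z^2},\qquad\Omega=\Omega_S-\sum_{j=1}^kd(t_j\beta_j)+\alpha\wedge dw,
\]
where $w=t_{k+1}+\sqrt{-1}\,t_{k+2}$ is the coordinate on the last factor. The form $\Omega$ is closed and $\Z^k$-invariant. Its terms other than $\Omega_S$ are divisible by $dz$, so $\Omega^2=0$ by \eqref{divisible}.

Over $\Sigma^\circ$, we have $\Omega=dz\wedge\zeta$, where $\zeta$ restricts on the last factor to a nonzero multiple of $dw$. So $\Omega\wedge\overline\Omega\ne0$ there. On a slice $S\times\{t\}$, the form $\Omega$ differs from $\Omega_S$ by a $2$-form from $\Sigma$, as in a degenerate twistor deformation \cite{Ver}. By \eqref{divisible}, $\Omega\wedge\overline\Omega$ restricts on the slice to $\Omega_S\wedge\overline\Omega_S$, which is nonzero along the singular fibres. Thus $(M,\Omega)$ is transverse holomorphic symplectic.

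\textbf{Step 2:} We show that there is no quantization.

Regard $S$ as the slice $t=0$. Since $dz\wedge\Omega=0$, pullback of forms defines a section of $B^*\otimes K_\Sigma^{-1}$ over $S$. Its zeros are the $48\cdot12$ nodes. At each node it is $d(u_1u_2)$, so it has index $+1$. As $c_1(B)=0$ and $c_1(K_\Sigma)^2=0$, we obtain
\begin{equation}\label{c2}
\int_Sc_2(B)=576.
\end{equation}
The restriction to $S$ of a class on $M$ is fixed by all $\phi_j^*$. By Lemma \ref{invariant}, $\int_S\theta^2=0$ for every $\theta\in H^2(M,\C)\hh$. So \eqref{quadric} has no solution, and there is no quantization by Proposition \ref{image}. This obstruction depends only on the topology of $M$ and $B$, so it persists under deformations of $\Omega$.

\textbf{Step 3:} We remove the B-field.

The manifold $M$ fibres over $\mathbb T=\R^{k+2}/\Z^{k+2}$ with fibre $S$. By Lemma \ref{invariant} and the Leray spectral sequence, $H^2(M,\R)$ consists of pullbacks from $\Sigma\times\mathbb T$. The form $\Omega$ vanishes on a smooth fibre of $M\to\Sigma$, which is a torus mapping onto $\mathbb T$ by a homomorphism. Hence $[\operatorname{Re}\Omega]$ comes from
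\[
H^2(\Sigma,\R)\oplus\bigl(H^1(\Sigma,\R)\otimes H^1(\mathbb T,\R)\bigr).
\]
Add to $\Omega$ a small $2$-form from $\Sigma$ and a sum $\sum_j\alpha_j\wedge dt_j$, with small holomorphic $1$-forms $\alpha_j$. This preserves $d\Omega=0$, $\Omega^2=0$ and $\Omega\wedge\overline\Omega\ne0$. A suitable choice makes $[\operatorname{Re}\Omega]$ rational. Multiplying $\Omega$ by a positive integer then makes this class integral.

\textbf{Step 4:} We pass to $n\ge2$.

Take the product of $M$ with $Y=\C^{2n-2}/\Z[\sqrt{-1}]^{2n-2}$, carrying its standard form $\Omega_Y$. By Lemma \ref{invariant}, the restriction to $S\times Y$ of any class of degree two is pulled back from $\Sigma\times Y$. So $\theta^{n+1}\overline\Omega_Y^{\,n-1}$ vanishes on $S\times Y$. If $\theta$ were a period, then by \eqref{P} and \eqref{c2} the coefficient of $\hbar^2$ in $\int_{S\times Y}P(\theta)\,\overline\Omega_Y^{\,n-1}$ would be a nonzero multiple of $\int_Y\Omega_Y^{n-1}\overline\Omega_Y^{\,n-1}$. This contradicts Proposition \ref{image}.
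\end{proof}

\subsection{Example V: an obstruction in dimension five}
\quad\par
We keep $S$, $f$ and $\Omega_S$. The theta series $\psi(\tau)=\sum_{a,b\in\Z}q^{a^2+ab+b^2}=1+6q+6q^3+\cdots$ is a modular form of weight one for $\Gamma_1(3)$. Its weight one transforms under $\mathrm{SL}_2(\Z)$ are
\begin{equation}\label{transforms}
\pm\psi(\tau)\qquad\text{and}\qquad\pm\frac{\sqrt{-1}}{\sqrt3}\,\psi\Bigl(\frac{\tau+j}3\Bigr),\quad j=0,1,2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{D}(2)]
The cusp form $f\psi$ defines a holomorphic $1$-form on $\Sigma$. Put
\[
M=S\times\R/\Z,\qquad\Omega=\Omega_S+e^{\pi\sqrt{-1}/4}f\psi\,d\tau\wedge dt.
\]
As before, $d\Omega=0$ and $\Omega^2=0$, and $\Omega\wedge\overline\Omega\ne0$ along the singular fibres. At any other point, use $\mathrm{SL}_2(\Z)$ to move $\tau$ into the standard fundamental domain. There $|q|<0.0044$, so $|E_2-1|<0.11$. By \eqref{tilde}, $\Omega$ becomes a nonzero multiple of
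\[
d\tau\wedge(dy_1+\tilde\tau\,dy_2+u\,dt),\qquad u=\frac{6\,e^{\pi\sqrt{-1}/4}\,\tilde\psi}{\pi\sqrt{-1}\,E_2},
\]
where $\tilde\psi$ is one of the functions \eqref{transforms}. We must check that $\tilde\tau$ and $u$ are not both real.

If $\tilde\tau$ is real, then $\operatorname{Im}\tau=\frac6\pi\operatorname{Re}(1/E_2)>1.7$, so $|q|^{1/3}<0.03$. The values of $\psi$ in \eqref{transforms} then lie within $0.19$ of $1$. Hence the argument of $u$ is within $0.31$ of an odd multiple of $\pi/4$, and $u$ is not real. So $(M,\Omega)$ is transverse holomorphic symplectic.

The computation \eqref{c2} applies unchanged, and $\Omega|_S$ is exact by Lemma \ref{invariant}. By \eqref{quadric}, every period $-[\Omega]+\hbar\theta_1+\cdots$ therefore satisfies $\int_S\theta_1^2=192\pi^2$. If $\kappa(0)$ were zero, then $\cA_0$ would have $\theta_1=0$ by Theorem \ref{A}(3), a contradiction.
\end{proof}

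\end{document}
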